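# Blocking and time scale separation in ±J spin glasses of every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the ±J spin glass with single-spin dynamics in any dimension $d\ge2$ we prove (i) that low temperature flipping times split into at least $d+1$ Arrhenius scales, (ii) power law lower bounds for flipping times and persistence, and (iii) that after a finite anneal at low temperature, zero temperature dynamics blocks a positive fraction of the spins forever.

---

A frustrated magnet at low temperature does not relax uniformly. Simulating the ±J Edwards–Anderson (EA) model in two and three dimensions, Ricci-Tersenghi and Zecchina [1] found fast spins with a power law distribution of flipping times, and slow spins whose flipping times are activated. At $T=0$ most spins became blocked, and the persistence approached its limit as a power. Later simulations linked the slow spins to the ground state backbone [2], resolved discrete activation energies [3], and found algebraic persistence over a range of bond concentrations [4].

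Rigorous results are much scarcer. At $T=0$ each spin makes only finitely many energy-lowering flips [5]. Gandolfi, Newman and Stein [6] proved that the planar model is of type $\mathcal M$: positive fractions of the spins flip finitely and infinitely often. They left $d\ge3$ open. Their classification has since been studied for other graphs, multi-spin moves and cooling schedules [7]. The decay of persistence in the ±J model was posed as an open problem in [8]. One obstacle is that every finite region has a site with at least half of its bonds pointing outwards, so no finite group of spins is stable by itself.

Here we get around this obstacle and prove the following for every $d\ge2$.

**I)** At low $T$, each of the time scales $1,e^{4/T},\dots,e^{4d/T}$ is carried by a fraction of the spins that stays positive as $T\to0$.

**II)** The distribution of flipping times is bounded below by a power law, up to times $e^{c/T}$.

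**III)** After a finite anneal at low temperature, the $T=0$ dynamics is of type $\mathcal M$. To our knowledge this is the first proof of blocking for single-spin dynamics of the ±J model in $d\ge3$.

**IV)** In the limit of slow cooling, the $T=0$ flipping time distribution and the residual persistence decay no faster than powers.

Results I and II concern the usual quench from infinite temperature. Results III and IV require the anneal, and we do not settle the direct quench to $T=0$.

The Hamiltonian on $\mathbb Z^d$ is
$$
\mathcal H=-\sum_{\langle xy\rangle}J_{xy}\sigma_x\sigma_y ,
$$
with independent couplings equal to $+1$ with probability $\alpha\in(0,1)$ and to $-1$ otherwise. A bond is unsatisfied if $J_{xy}\sigma_x\sigma_y=-1$. Flipping a spin with $d-k$ unsatisfied bonds costs $\Delta_x\mathcal H=4k$. The flip $\sigma\to\sigma^x$ has rate $w_x=(1+e^{\Delta_x\mathcal H/T})^{-1}$, which at $T=0$ means $1$, $1/2$ or $0$. The initial spins are independent and uniform.

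We write $P$ for probability over couplings, initial spins and dynamics. By translation invariance, probabilities at the origin are mean fractions of sites. Positive constants $c,C,K,\lambda,T_0$ depend only on $d$ and $\alpha$, and $c,C$ may change from line to line.

As in [1], the mean flipping time $\tau$ is $t$ divided by the number of flips of $\sigma_0$ in the window $[t_w,t_w+t]$.

**Theorem 1.** *Let $0<T<T_0$, and let the waiting time $t_w=t_w(t)\ge0$ be arbitrary. Then*
$$
\liminf_{t\to\infty}P\big(K^{-1}e^{4k/T}\le\tau\le Ke^{4k/T}\big)\ge c,\qquad k=0,1,\dots,d,\tag{1}
$$
$$
\liminf_{t\to\infty}P(u\le\tau\le Ku)\ge c\,u^{-\lambda},\qquad 1\le u\le e^{c/T}.\tag{2}
$$

*Local equilibrium* reduces this theorem to estimates in a finite box. No assumption on the number of Gibbs states is needed.

Let $\nu_t$ be the joint law of $(J,\sigma)$ at time $t$. Let $\Lambda$ be a cube around the origin, and let $G$ be an event prescribing all couplings that meet $\Lambda$. Write $\langle\cdot\rangle^\eta$ for the Gibbs average in $\Lambda$ with these couplings and boundary spins $\eta$.

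**Lemma 1.** *Fix $T>0$. Every weak limit point of $\nu_t$ as $t\to\infty$ is, given $J$, a Gibbs state. If $0<a\le\langle w_0\rangle^\eta\le b$ for all $\eta$, then for arbitrary $t_w(t)$,*
$$
\liminf_{t\to\infty}P\big(1/(2b)\le\tau\le2/a\big)\ge P(G).
$$

*Proof.* The first part is Holley's entropy argument [9]. On a torus of $V$ sites with fixed $J$, let $\mu_t$ be the law of the spins. Its entropy relative to the Gibbs measure starts below $2dV/T$. It decreases at the rate
$$
\tfrac12\sum_{x,\sigma}(f-f')\ln(f/f')\ \ge\ 2\sum_{x,\sigma}\big(\sqrt f-\sqrt{f'}\big)^2 ,
$$
where $f=\mu_t(\sigma)w_x(\sigma)$ and $f'=\mu_t(\sigma^x)w_x(\sigma^x)$. For a box $B$ containing the origin and its neighbors, put
$$
I_B(\nu)=\sum_{J_B,\sigma_B}\Big[\sqrt{\nu(J_B,\sigma_B)\,w_0(\sigma)}-\sqrt{\nu(J_B,\sigma_B^0)\,w_0(\sigma^0)}\Big]^2 .
$$
The function $(\sqrt f-\sqrt{f'})^2$ is convex and homogeneous of degree one. Averaging over $J$ and using translation invariance therefore gives $\int_0^\infty I_B(\nu_t)\,dt\le d/T$. By Fatou's lemma this also holds on $\mathbb Z^d$.

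The integrand is uniformly continuous in $t$, so it tends to zero. Every limit point thus satisfies detailed balance at each site, which is the Gibbs property. By convexity of $I_B$, the same holds for limit points of the window averages $\bar\nu=t^{-1}\int_{t_w}^{t_w+t}\nu_v\,dv$.

Now let $g=\mathbf 1_G\,(w_0-\langle w_0\rangle^\sigma)$, and pass to a subsequence along which $\bar\nu\to\nu$. Started from $\nu$, the process is stationary and reversible. An invariant function in $L^2(\nu)$ has zero Dirichlet form. Since all rates are positive, it does not depend on the spins in $\Lambda$, and so it is orthogonal to $g$. The mean ergodic theorem gives $\nu(\phi_h)\to0$ as $h\to\infty$, where
$$
\phi_h(J,\sigma)=E_{J,\sigma}\Big|\frac1h\int_0^h g\,dv\Big| .
$$
The function $\phi_h$ is continuous because the rates are bounded and local. By the Markov property,
$$
E\Big|\frac1t\int_{t_w}^{t_w+t}g\,dv\Big|\le\bar\nu(\phi_h)+\frac{2h}t .
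$$
Letting $t\to\infty$ and then $h\to\infty$ shows that the left side vanishes. Finally, the number of flips differs from $\int w_0\,dv$ by a martingale of variance at most $t$. Hence, on $G$, we have $a/2\le1/\tau\le2b$ with probability tending to one. ∎

*Shielding* is what makes estimates uniform in $\eta$ possible. We build a box whose center is insensitive to the boundary spins, except for an overall sign.

Let $Q_r=[-r,r]^d\cap\mathbb Z^d$ and $S_r=Q_r\setminus Q_{r-1}$. Consider a ferromagnet in which a finite set $N$ of bonds has been made negative. Reversing a finite set $A$ of spins in the constant configuration changes the number of unsatisfied bonds by
$$
\delta(A)=|\partial A|-2|\partial A\cap N|,
$$
where $\partial A$ is the set of bonds leaving $A$.

Call $N$ *packed in* $Q_\ell$ if $Q_\ell$ contains $|N|$ bond-disjoint cycles, each with exactly one bond of $N$. Each cycle is frustrated, so at least $|N|$ bonds of $Q_\ell$ are always unsatisfied (compare [10]). Constant configurations attain this bound, and $\delta\ge0$.

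Bonds lying on distinct lattice lines are packed in a large enough cube. Indeed, one can draw a rectangle through each bond in turn, placing its other three sides on distant lines not yet used.

For $N$ packed in $Q_\ell$, take $\Lambda=Q_{3\ell}$ and let $G(N,\ell)$ prescribe the following couplings:

- the bonds of $N$ are negative;
- a bond from $x\in Q_{2\ell}$ to a site outside $Q_{2\ell}$ has coupling $(-1)^{x_1+\dots+x_d}$;
- all other bonds meeting $\Lambda$ are positive.

We call the bonds of the second kind the membrane. Let $n(\sigma)$ count the unsatisfied bonds meeting $\Lambda$, and let $n_{\min}$ be its minimum for the given boundary spins. Gibbs weights are proportional to $e^{-2n/T}$.

**Lemma 2.** *For each $M\ge0$ there is $\ell_0=\ell_0(d,M)$ such that the following holds for all $\ell\ge\ell_0$, all $N$ packed in $Q_\ell$, and all boundary spins. If $n(\sigma)\le n_{\min}+M$, then $\sigma$ is constant on some shell $S_r$ with $\ell<r\le2\ell$.*

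*Proof.* Assume $\sqrt\ell\ge M$. Comparison with the all-plus configuration gives $n(\sigma)\le|N|+C\ell^{d-1}$. By packing, at most $C\ell^{d-1}$ of these bonds are not contained in $Q_\ell$.

We first show that $\sigma$ varies slowly along the membrane. Consider the face $x_1=2\ell$. Layer $j$ is the set $\{j\}\times D$, where $D$ is the lattice cube $[-2\ell,2\ell]^{d-1}$. Let $p_j$ count the unsatisfied bonds within layer $j$, and put $p=p_{2\ell}+p_{2\ell+1}$.

The number of unsatisfied membrane bonds on this face is
$$
F=\tfrac12|D|-\tfrac12\sum_{x\in\{2\ell\}\times D}(-1)^{x_1+\dots+x_d}\,\sigma_x\sigma_{x+e_1}.
$$
An alternating sum of signs is bounded in absolute value by the number of sign changes plus one. Applying this along each line in direction $e_2$ gives
$$
\big|F-\tfrac12|D|\big|\le\tfrac12p+C\ell^{d-2}.\tag{3}
$$

Let $h=\lfloor\sqrt\ell\rfloor$. Choose $j_-\in(2\ell-h,2\ell]$ and $j_+\in(2\ell,2\ell+h]$ minimizing $p_j$ in these ranges. Then $p'=p_{j_-}+p_{j_+}\le C\ell^{d-1}/h$. Copy layer $j_-$ onto layers $j_-,\dots,2\ell$, and copy layer $j_+$ onto layers $2\ell+1,\dots,j_+$.

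This removes at least $p-p'$ unsatisfied bonds within layers. It creates none between layers, except on the membrane, where (3) applies both before and after copying. At most $Ch\ell^{d-2}$ lateral bonds change. Since $n$ cannot drop by more than $M$,
$$
-M\le-(p-p')+\tfrac12(p+p')+Ch\ell^{d-2}.
$$
Hence $p\le C\ell^{d-3/2}$. The same holds on every face.

Let $b(r)$ count the unsatisfied bonds contained in $Q_r$ but not in $Q_\ell$. Setting all spins of $Q_{2\ell}$ to plus removes $b(2\ell)$ such bonds and does not increase the count in $Q_\ell$. By (3), it changes the count on the membrane by at most $C\ell^{d-3/2}$. Therefore
$$
b(2\ell)\le C\ell^{d-3/2}.\tag{4}
$$

We finish with a lattice version of the density estimate for minimal surfaces. Let $q(r)$ count the unsatisfied bonds within $S_r$, so that $b(r)\ge b(r-1)+q(r)$. Suppose no shell is constant. Then $q(r)\ge1$ for $\ell<r\le2\ell$. For $d=2$ this already contradicts (4) when $\ell$ is large.

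Let $d\ge3$ and $\gamma=(d-1)/(d-2)$. In a $(d-1)$-dimensional cubic grid, a set with at most half the sites and with $q$ boundary bonds has at most $q^\gamma$ sites [11]. Apply this to each face of $S_r$, and to each grid formed by the adjoining halves of two adjacent faces. If $q(r)^\gamma<(2r+1)^{d-1}/4$, these overlapping grids all have the same majority sign. Thus the minority sign occupies at most $Cq(r)^\gamma$ sites of $S_r$. For larger $q(r)$ this bound is trivial.

Filling $Q_{r-1}$ with the majority sign of $S_r$ now gives
$$
b(r-1)\le Cq(r)^\gamma+M\le(C+M)\,q(r)^\gamma .
$$
So $b(r)\ge b(r-1)+c_M\,b(r-1)^{1/\gamma}$ for some $c_M>0$, and $b(\ell+1)\ge1$. It follows that $b(r)^{1/(d-1)}$ increases at each step by at least a constant depending only on $d$ and $M$. Then $b(2\ell)\ge c'_M\ell^{d-1}$, contradicting (4) for large $\ell$. ∎

When $\sigma$ is constant on $S_r$, let $A$ be the set of sites inside the shell with the opposite sign. Replacing $A$ by any $A'\subset Q_{r-1}$ changes $n$ by $\delta(A')-\delta(A)$. Taking $A'=\emptyset$ gives
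$$
n(\sigma)\ge n_{\min}+\delta(A).\tag{5}
$$
It also shows that some minimizer of $n$ is constant on $Q_\ell$. A minimizer has the largest Gibbs weight. Hence, for all $\eta$ and $T$,
$$
\big\langle\mathbf 1\{\sigma\text{ is constant on }Q_\ell\}\big\rangle^\eta\ge2^{-|\Lambda|}.\tag{6}
$$

*The Arrhenius scales* follow at once. Let $N$ consist of the bonds from $0$ to $e_1,\dots,e_{d-k}$. They lie on distinct lines, so Lemma 2 applies with $M=2d$ and a fixed $\ell$.

Every finite set $A\ni0$ has $|\partial A|\ge2d$, and so $\delta(A)\ge2k$. We claim that one member of each pair $\{\sigma,\sigma^0\}$ has $n\ge n_{\min}+2k$. This is clear if $n(\sigma)>n_{\min}+2d$. Otherwise the two configurations share a constant shell, one of them has $0\in A$, and (5) applies.

By detailed balance, each pair therefore contributes at most $2e^{-4k/T}$ to $\langle w_0\rangle^\eta$. On the other hand, $w_0\ge\frac12e^{-4k/T}$ on the event in (6). Thus
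$$
2^{-|\Lambda|-1}e^{-4k/T}\le\langle w_0\rangle^\eta\le2^{|\Lambda|}e^{-4k/T}.
$$
Neither $\Lambda$ nor $P(G)$ depends on $T$, so Lemma 1 proves (1).

*The power law* comes from entropy barriers. We construct a cluster in which one spin can flip at no cost only after many others have flipped. This realizes the hierarchical constraints of [12], whose relevance was suggested in [1]. Entropic slowing down of zero-energy moves is also known in the cubic ferromagnet [13]. Weighing a long time against the rarity of a region is the Griffiths argument of [14]. To obtain a power, the barrier must be proportional to the volume of the whole shielded box.

If the bonds within a set $W$ carry arrows, call $A\subset W$ *closed* when $y\in A$ and $x\to y$ imply $x\in A$.

**Lemma 3.** *For each $u\ge1$ there are a cube $Q_\rho$ with $\rho^d\le C\ln(2u)$, a set $N$ packed in $Q_\rho$, and an acyclically oriented set $W\subset Q_\rho$ containing the origin, such that:*

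*(a) a finite set $A$ has $\delta(A)=0$ if and only if it is a closed subset of $W$;*

*(b) the fraction of closed sets that stay closed when the origin is flipped is $2/R$, where $4u\le R\le2^{13}u$.*

*Proof.* Indices of directions are taken modulo $d$. Fix an integer $m\ge2$. A *comb* is a tree of straight segments of levels $1,\dots,d+1$, built as follows.

- The segment of level 1 is $\{0,-e_1,\dots,-Le_1\}$.
- A segment of level $i+1$ has the form $\{z-e_{i+1},\dots,z-Le_{i+1}\}$. Its junction $z$ lies on a segment of level $i$, has $z_i\in\{-20,-40,\dots,-20m\}$, and is at least 10 steps from the free end of that segment.
- Each length $L$ is a positive multiple of 10 and at most $20m+10$. Segments of level $d+1$, the teeth, have $L=10$.

Distinct junctions and free ends are at least 10 apart, as are segments that do not meet at a junction.

Orient the tree towards the origin. At each junction add the extra site $z-e_i-e_{i+1}$, with arrows into it from $z-e_i$ and $z-e_{i+1}$. Let $W$ be the tree together with these extra sites.

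Near a junction we write $(a,b)$ for $z+ae_i+be_{i+1}$. There $W$ consists of the line $b=0$, the half-line $a=0$, $b<0$, and the site $(-1,-1)$. All coordinates of $z$ are even.

A *tile* is a plaquette with corners $x$, $x+e_j$, $x+e_{j+1}$, $x+e_j+e_{j+1}$, where $x_j$ is even and $x_{j+1}$ is odd. Every bond belongs to exactly one tile: the bond $\{x,x+e_j\}$ is paired with direction $j+1$ if $x_j$ is even, and with direction $j-1$ if $x_j$ is odd.

A tile that meets $W$ does so in a directed path of one, two or three sites. To check this, note that only four plaquettes per junction meet $W$ in more than a single site or bond:

| Plaquette | Intersection with $W$ |
|---|---|
| $[0,1]\times[-1,0]$ | $(0,-1)\to(0,0)\to(1,0)$ |
| $[-2,-1]\times[-1,0]$ | $(-2,0)\to(-1,0)\to(-1,-1)$ |
| $[-1,0]\times[-2,-1]$ | $(0,-2)\to(0,-1)\to(-1,-1)$ |
| $[-1,0]\times[-1,0]$ | all four sites, but this plaquette is not a tile |

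Go around each tile meeting $W$ in the direction of its path, choosing either direction for a single site. Put into $N$ the bond by which the path is entered. These tiles pack $N$ in $Q_\rho$ with $\rho=20m+11$.

Let $A\subset W$, and let $\xi_1,\dots,\xi_r$ be the indicators of $A$ along the path in one tile. The number of unsatisfied bonds of the tile is the number of changes in the sequence $1,\xi_1,\dots,\xi_r,0$. This is one plus twice the number of steps from 0 to 1. Summing over tiles,
$$
\delta(A)=2\,\#\{x\to y:\ x\notin A,\ y\in A\}.
$$
This proves (a) for subsets of $W$.

Call a bond *clean* if its tile misses $W$. Every tile meeting $W$ has an unsatisfied bond, so for any finite $A$, $\delta(A)$ is at least the number of clean bonds in $\partial A$. To complete (a), it suffices to join every site $y\notin W$ to infinity by clean bonds.

Measure distances in the maximum norm. Sites at distance at least 2 from $W$ have only clean bonds, and the spacing of the comb makes them a connected set. So let $y$ be at distance 1.

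If $y$ is not within distance 3 of a junction, it is next to a single segment. One of its coordinates lies outside the range that this coordinate takes on the segment. A step away in that coordinate is clean and ends at distance 2. Near a junction the same step works if $y$ is off the $(a,b)$ plane or has $b=1$. The remaining sites have $b\le-1$ and $a\ne0$, and they reach distance 2 by the following steps.

- If $b=-1$, then $a\notin\{-1,0\}$. The tile of the downward bond has $b\le-1$ and avoids the columns $a=-1,0$, so this bond is clean.
- From $(-1,-2)$ the downward bond is clean, since its tile is $[-2,-1]\times[-3,-2]$.
- From any other site with $b\le-2$, the horizontal bond leading away from $a=0$ is clean.

This proves (a).

For (b), let $Z$ be the number of closed sets and $Y$ the number of junctions. The origin can be flipped exactly when its predecessor $-e_1$ lies in $A$. This forces the whole tree except the origin into $A$, and leaves the origin and the extra sites arbitrary. There are $2^{Y+1}$ such sets, so $R=Z/2^Y$.

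The largest comb has $m^d$ teeth and $Y=m+\dots+m^d\le2m^d$. Each tooth has 11 closed subsets, which can be chosen independently. For this comb, therefore, $R\ge(11/4)^{m^d}\ge2^{m^d}$. Take the least $m\ge2$ with $2^{m^d}\ge4u$.

Now grow the largest comb from a single segment of length 10, for which $R=12$. At each step either lengthen a segment by 10 or attach a new one of length 10. A step adds at most 11 sites, and closed sets restrict to closed sets, so it multiplies $R$ by at most $2^{11}$. The first comb with $R\ge4u$ satisfies (b). ∎

To prove (2), shield this pattern with $M=0$ and $\ell=\max(\ell_0,\rho)$. Then $|\Lambda|\le C\ln(2u)$, and
$$
P(G)\ge\min(\alpha,1-\alpha)^{2d|\Lambda|}\ge c\,u^{-\lambda}.
$$
By Lemma 2, (5) and Lemma 3(a), the reversed set $A$ of any minimizer is a closed subset of $W$. Replacing it by any other closed set gives another minimizer. Hence $A$ is uniformly distributed when $\sigma$ is uniform among minimizers.

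A fraction $2/R$ of the minimizers thus has $w_0=1/2$, and the rest have $w_0\le e^{-4/T}$. All other configurations together have Gibbs probability at most $2^{|\Lambda|}e^{-2/T}$. Therefore
$$
\big|\langle w_0\rangle^\eta-1/R\big|\le e^{-4/T}+(2u)^Ce^{-2/T}.
$$
For small enough $c$ and $T_0$, the right side is at most $1/(2R)$ whenever $u\le e^{c/T}$. Lemma 1 then applies with the interval $[R/3,4R]\subset[u,2^{15}u]$. This completes the proof of Theorem 1.

*Blocking and persistence* concern the dynamics at $T=0$. We hold the system at temperature $T$ for a time $t_a$, then set the temperature to zero and restart the clock.

Let $U(t,t_w)$ be the probability that $\sigma_0$ does not flip in $[t_w,t_w+t]$, and let $U_\infty(t_w)$ be its limit as $t\to\infty$. Let $\tau_\infty=\lim_{t\to\infty}\tau$ at fixed $t_w$, when this limit exists.

**Theorem 2.** *For each $T>0$ there is a finite $t_0(T)$ such that, for all $t_a\ge t_0(T)$,*
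$$
U_\infty(0)\ge c-CT,\tag{7}
$$
$$
P(u\le\tau_\infty\le Ku)\ge c\,u^{-\lambda}-CT\qquad(u\ge1),\tag{8}
$$
$$
U(t,t_w)-U_\infty(t_w)\ge c\,t^{-\lambda}-CT\qquad(t\ge1,\ t_w\ge0).\tag{9}
$$
*In particular, the dynamics is of type $\mathcal M$ when $T<c/C$. If the initial law is any weak limit point obtained by letting $t_a\to\infty$ and then $T\to0$, the three bounds hold without the term $CT$.*

A shielded box is not enough here, since over an infinite time its surroundings could erode it. We add *fuses*: structures that cannot be disturbed without a definite chance of lowering the energy. An annealed system has too little excess energy to trigger a fuse in every box.

*Proof.* Take the pattern of Lemma 3 and a larger cube $Q_L$. At each corner of $Q_L$, use coordinates in which the corner is the origin and the cube lies in the positive orthant. In the plane of the first two coordinates choose these sites $y_j$ and directions $v_j$:

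| $j$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|---|---|
| $y_j$ | (0,0) | (1,0) | (2,0) | (2,1) | (2,2) | (2,3) | (3,3) | (3,4) | (2,4) |
| $v_j$ | $e_2$ | $e_2$ | $e_1$ | $e_1$ | $-e_1$ | $-e_1$ | $-e_2$ | $e_1$ | $e_2$ |

Make negative the bonds from $y_j$ in the directions $v_j,e_3,\dots,e_d$. Three facts can be read from the table.

- Each $y_j$ has $d-1$ negative bonds. Their other endpoints are distinct sites of $Q_L$, none of which is one of the $y_j$.
- The bonds among the $y_j$ are positive. They form the path $y_1\cdots y_9$ together with the bond $y_6y_9$.
- The negative bonds lie on distinct lattice lines.

By the last fact, the cycles packing one fuse can be drawn within a distance $C_1(d)$ of its corner. Take $L=\rho+C_1+3$. The comb pattern and the $2^d$ fuses then form a set $N$ packed in $Q_{2L}$. Shield it with $M=0$ and $\ell=\max(\ell_0,2L)$.

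Let $\Omega$ be the event that $G(N,\ell)$ holds and that the spins are constant on $Q_\ell$ when the $T=0$ dynamics starts. For now, let $\nu$ be any translation invariant initial law with the prescribed distribution of couplings. Write $\varepsilon(\nu)$ for its energy per site, and $\varepsilon_0$ for the infimum of $\varepsilon$ over such laws.

Let $\Gamma$ be the set of sites outside $Q_L$ with a neighbor in $Q_L$. On $\Omega$, let $\theta$ be the first time that a spin of $(Q_L\cup\Gamma)\setminus W$ flips. By Lemma 3(a), the set of reversed spins in $W$ remains closed until $\theta$. We now determine which spin can flip at time $\theta$.

- A neighbor of $W$ cannot flip, because by Lemma 3(a) this would raise the energy.
- Any other site of $Q_L\setminus W$ has at most $d-1$ unsatisfied bonds, so it cannot flip either.
- A site of $\Gamma$ not adjacent to a corner of $Q_L$ has one neighbor in $Q_L$ and at least $d$ in $\Gamma$. These $d+1$ bonds are satisfied, so it cannot flip.

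The flip at time $\theta$ must therefore occur in $\Gamma$, next to a corner $y_1$. That corner now has $d$ unsatisfied bonds. The spins $y_1,\dots,y_8$ can then flip in turn at no cost. After that $y_9$ has $d+1$ unsatisfied bonds, and its flip lowers the energy.

Realize the dynamics with rate-one Poisson clocks and fair coins for ties. With a probability $\kappa=\kappa(d)>0$, these nine clocks ring once each in order during $(\theta,\theta+1]$, the coins are favorable, and no other neighboring clock rings. Let $D_0$ be the expected total number of energy-lowering flips at a site. The strong Markov property and translation invariance give
$$
\kappa\,P(\Omega,\ \theta<\infty)\le2^dD_0 .
$$
We bound $D_0$ by the energy balance of [5]. The energy per site changes at rate $E[w_0\Delta_0\mathcal H]$, and each lowering flip releases at least 4. So $4D_0\le\varepsilon(\nu)-\varepsilon_\infty$, where $\varepsilon_\infty\ge\varepsilon_0$ is the final energy per site. Thus
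$$
P(\Omega,\ \theta<\infty)\le C\,[\varepsilon(\nu)-\varepsilon_\infty]\le C\,[\varepsilon(\nu)-\varepsilon_0]=:\zeta .\tag{10}
$$
The constant $C$ does not depend on the size of the comb. On $\Omega\cap\{\theta=\infty\}$ the spins of $Q_L\setminus W$ never flip, so
$$
U_\infty(0)\ge\nu(\Omega)-\zeta.\tag{11}
$$

Until $\theta$, the reversed set in $W$ coincides with an autonomous chain $X$ started from $\emptyset$. When the clock at $x$ rings, a fair coin proposes to put $x$ in or out of $X$. The proposal is accepted if the result is closed.

This chain is symmetric, and it is irreducible because the orientation is acyclic. Its stationary law is therefore uniform. By Lemma 3(b) and the ergodic theorem, it flips the origin with asymptotic frequency $1/R$. Hence
$$
P(\tau_\infty=R)\ge\nu(\Omega)-\zeta.\tag{12}
$$

The updates preserve inclusion, so $X$ always lies inside a stationary copy driven by the same clocks and coins. The flip rate of the origin is $\frac12\mathbf 1\{-e_1\in X\}$, which is increasing in $X$. The mean number of flips in any window of length $t$ is therefore at most $t/R$.

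Choose $u=t$, so that $t/R\le1/4$. With probability at least $3/4$, the chain leaves the origin unflipped throughout the window, and it almost surely flips it later. Consequently
$$
U(t,t_w)-U_\infty(t_w)\ge\tfrac34\nu(\Omega)-\zeta.\tag{13}
$$

It remains to estimate $\nu(\Omega)$ and $\zeta$. Suppose that $\nu$, given $J$, is a Gibbs state at temperature $T$. Since $|\Lambda|\le C\ln(2u)$, (6) gives
$$
\nu(\Omega)\ge2^{-|\Lambda|}P(G)\ge c\,u^{-\lambda},
$$
uniformly in $T$.

In any box $B$ the entropy is at most $|B|\ln2$, so the Gibbs mean of the energy exceeds its minimum by at most $T|B|\ln2$. The disorder average of that minimum is at most $\varepsilon_0|B|$ plus a boundary term. Letting $B$ grow gives $\varepsilon(\nu)\le\varepsilon_0+T\ln2$.

By Lemma 1, both estimates hold for every limit point of $\nu_{t_a}$. They concern local observables, so they hold for all large $t_a$, with $c$ halved and $T\ln 2$ replaced by $T$. For fixed $T$, the bounds (7)–(9) have content only for bounded $u$ and $t$. This involves finitely many events $\Omega$, so one $t_0(T)$ serves for all of them. Now (11)–(13) give (7)–(9).

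In the limit $T\to0$ the bound on $\nu(\Omega)$ survives and $\varepsilon(\nu)=\varepsilon_0$, so $\zeta=0$. This proves the last assertion. ∎

To conclude, fast and activated spins coexist in the ±J model in every dimension $d\ge2$, and there are at least $d$ distinct activated scales. Flipping times have at least a power law tail, produced by entropy barriers. After annealing, finite clusters of fast spins are enclosed by permanently frozen ones. The proofs are the same in two and three dimensions and do not use a finite temperature transition.

The results have clear limits. They are lower bounds, with very small $c$ and with $\lambda$ far above the exponents measured in [1]. They do not show that the tails are exactly algebraic. At a fixed annealing temperature, (8) and (9) are informative only up to times of order $T^{-1/\lambda}$.

The direct quench to $T=0$ in $d\ge3$ remains open, but (10) gives a local criterion for it. Along that quench $\varepsilon(\nu_t)-\varepsilon_\infty\to0$. Type $\mathcal M$ would therefore follow if the density of a single finite pattern $\Omega$ could be shown not to vanish as $t\to\infty$.

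---

[1] F. Ricci-Tersenghi and R. Zecchina, Phys. Rev. E **62**, R7567 (2000); cond-mat/0004438.

[2] F. Romá, S. Bustingorry and P. M. Gleiser, cond-mat/0511157 and arXiv:0911.5264.

[3] D. A. Stariolo, M. A. Montemurro and F. A. Tamarit, cond-mat/0207105.

[4] S. Jain and H. Flynn, cond-mat/0512663.

[5] S. Nanda, C. M. Newman and D. L. Stein, in *On Dobrushin's Way*, edited by R. Minlos, S. Shlosman and Y. Suhov (AMS, Providence, 2000).

[6] A. Gandolfi, C. M. Newman and D. L. Stein, Commun. Math. Phys. **214**, 373 (2000).

[7] R. Cerqueti and E. De Santis, arXiv:1508.00850.

[8] C. M. Newman and D. L. Stein, Phys. Rev. Lett. **82**, 3944 (1999).

[9] R. Holley, Commun. Math. Phys. **23**, 87 (1971).

[10] S. Kirkpatrick, Phys. Rev. B **16**, 4630 (1977).

[11] B. Bollobás and I. Leader, Combinatorica **11**, 299 (1991).

[12] R. G. Palmer, D. L. Stein, E. Abrahams and P. W. Anderson, Phys. Rev. Lett. **53**, 958 (1984).

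[13] J. Olejarz, P. L. Krapivsky and S. Redner, Phys. Rev. E **83**, 051104 (2011).

[14] M. Randeria, J. P. Sethna and R. G. Palmer, Phys. Rev. Lett. **54**, 1321 (1985).
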